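\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[a4paper,hmargin={3cm,3cm},centering]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\NB}{Nil-Bohr$_0$}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

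\begin{document}

\title[Generalized polynomial recurrence along shifted primes]{Generalized polynomial multiple recurrence along shifted primes and shifted Chen primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koutsogiannis proved that the multidimensional Szemer\'edi theorem for real polynomials rounded to the closest integer holds along the shifted primes. We extend this to generalized polynomials, where the rounding may be nested arbitrarily, and to nilpotent groups of transformations. We also show that the parameter $n$ can be chosen with $n-1$ prime and $n+1$ a product of at most two primes. More generally, along any set dominated by a sieve, the nilpotent generalized polynomial theorem turns out to be equivalent to Szemer\'edi's theorem for arithmetic progressions. Finally, we give exact criteria for recurrence in every \NB{} set when the exponents are arbitrary generalized polynomials, and in every subgroup of $\Z$ when they are integer parts of real polynomials without constant term.
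\end{abstract}

\maketitle

\section{Introduction and main results}

The \emph{upper Banach density} $d^*(E)$ of a set $E\subseteq\Z^\ell$ is the upper limit of $|E\cap I|/|I|$ over boxes $I$ all of whose sides tend to infinity. By a theorem of Bergelson and Leibman \cite{BL1}, a set with $d^*(E)>0$ contains configurations $x,x+\vec q_1(n),\ldots,x+\vec q_m(n)$ with $n\in\N$, for any integer polynomial maps $\vec q_j$ that vanish at $0$. Frantzikinakis, Host and Kra \cite{FHK} showed that $n$ may be taken in $\P-1$ or in $\P+1$, where $\P$ is the set of primes; earlier cases are in \cite{Sa,WZ,BLZ}.

Write $[x]$ for the integer part of $x$ and $[[x]]=[x+1/2]$ for the closest integer. After work of Sun \cite{Su} on linear polynomials, Koutsogiannis treated real coefficients in general.

\begin{theorem*}[{\cite[Theorem 1.1]{K}}]
If $\vec q_1,\ldots,\vec q_m\colon\Z\to\R^\ell$ are polynomials vanishing at $0$ and $d^*(E)>0$, then each of $\P-1$ and $\P+1$ contains an $n$ with
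$$d^*\big(E\cap(E+[[\vec q_1(n)]])\cap\ldots\cap(E+[[\vec q_m(n)]])\big)>0.$$
\end{theorem*}

Later results on recurrence along primes concern independent real polynomials \cite{KK}, Hardy field functions \cite{KT}, and quantitative bounds for special configurations of integer polynomials \cite{KMTT,Q}. Here we allow the rounding to be iterated.

\begin{definition*}
The class $\GP$ of \emph{generalized polynomials} is the smallest class of functions $\Z\to\R$ that contains $\R[t]$ and is closed under sums, products and $[\cdot]$. The subclass $\GP_0$ is the smallest one that contains $n\mapsto n$ and is closed under sums, products, multiplication by real numbers and $[[\cdot]]$.
\end{definition*}

Thus $\GP_0$ contains all real polynomials without constant term, and also functions such as $n[[\sqrt2n]]$ and $\pi n^2[[\sqrt3\,n[[\sqrt2n]]]]$. Along $\N$, multiple recurrence for such exponents is due to McCutcheon \cite{Mc} (see also \cite{BM}), and to Zorin-Kranich \cite{ZK} for nilpotent groups. Along primes, Bergelson, H{\aa}land Knutson and Son \cite{BHS} studied equidistribution and single recurrence. We know of no earlier multiple recurrence theorem along primes for the whole class.

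We also make the set of parameters thinner. For a small absolute constant $\rho>0$, fixed in Section~\ref{S:primes}, let
$$\cC=\{n\in\N:\ n-1\in\P,\ \text{and $n+1$ is a prime or a product of two primes}>n^{\rho}\}.$$
This set of shifted Chen primes has relative density zero in $\P+1$.

\begin{theorem}\label{T:comb}
Let $\vec q_1,\ldots,\vec q_m\colon\Z\to\R^\ell$ have all their coordinates in $\GP_0$, and let $E\subseteq\Z^\ell$ satisfy $d^*(E)>0$. Then for some $c>0$ the set of $n$ with
$$d^*\big(E\cap(E+[[\vec q_1(n)]])\cap\ldots\cap(E+[[\vec q_m(n)]])\big)\ge c$$
has positive lower relative density in each of $\P-1$, $\P+1$ and $\cC$.
\end{theorem}

We derive this from ergodic statements in which the transformations need not commute.

\begin{definition*}
A \emph{system} $(X,\mathcal X,\mu,T_1,\ldots,T_\ell)$ is a probability space with invertible measure preserving transformations that generate a nilpotent group. Given $A\in\mathcal X$ and a family $\bq=(q_{i,j})_{i\le\ell,\,j\le m}$ of functions $\Z\to\Z$, we put $g_j(n)=T_1^{q_{1,j}(n)}\cdots T_\ell^{q_{\ell,j}(n)}$ and
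$$I_{A,\bq}(n)=\mu\big(A\cap g_1(n)^{-1}A\cap\ldots\cap g_m(n)^{-1}A\big).$$
For $M\in\N$ we let $Z_M(\bq)$ be the set of $n$ such that $M$ divides every $q_{i,j}(n)$.
\end{definition*}

\begin{theorem*}[Furstenberg Correspondence Principle, \cite{Fu}]
For $E\subseteq\Z^\ell$ there are a system with commuting $T_1,\ldots,T_\ell$ and a set $A$ of measure $d^*(E)$ such that
$$d^*\Big(E\cap\bigcap_{j=1}^m\big(E+(q_{1,j}(n),\ldots,q_{\ell,j}(n))\big)\Big)\ge I_{A,\bq}(n)\qquad\text{for all }\bq\text{ and }n.$$
\end{theorem*}

Our results apply to the following class of parameter sets. Gowers norms and \NB{} sets are defined in Section~\ref{S:tools}.

\begin{definition*}
An infinite set $S\subseteq\N$ is \emph{Gowers dominated} if for all $k\in\N$ and $\varepsilon>0$ there is a constant $K$ such that, for all large $N$,
$$\frac{N}{|S\cap[1,N]|}\,\one_S\le K+u_N\quad\text{on }[1,N],\qquad\text{for some $u_N$ with }\norm{u_N}_{U^k[N]}\le\varepsilon.$$
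\end{definition*}

Clearly $\N$ is Gowers dominated, and the property passes to subsets of positive lower relative density. We will see that $\P\pm1$ and $\cC$ have it. The next theorem is our main result.

\begin{theorem}\label{T:main}
For every family $\bq$ of integer-valued generalized polynomials there is an $M\in\N$ with the following property. For every system and every $A$ with $\mu(A)>0$, there are $c>0$ and a \NB{} set $B$ such that
$$\{n\in B\cap Z_M(\bq):\ I_{A,\bq}(n)<c\}$$
has relative density zero in every Gowers dominated set. If all $q_{i,j}$ lie in $\GP_0$, one can take $M=1$.
\end{theorem}

This identifies the Gowers dominated sets along which multiple recurrence holds. In particular, it identifies the subsets of $\P\pm1$ of positive lower relative density that do so. We write $\overline d_S$ and $\underline d_S$ for upper and lower density relative to $S$.

\begin{theorem}\label{T:sets}
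For a Gowers dominated set $S$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\overline d_S(B)>0$ for every \NB{} set $B$.
\item $\overline d_S(\{n:\mu(A\cap T^{-n}A\cap\ldots\cap T^{-kn}A)>0\})>0$ for every invertible measure preserving $T$, every $A$ with $\mu(A)>0$ and every $k\in\N$.
\item $\overline d_S(\{n:I_{A,\bq}(n)>0\})>0$ for every system, every $A$ with $\mu(A)>0$ and every family $\bq$ of integer-valued members of $\GP_0$.
\end{enumerate}
The same holds with $\underline d_S$ throughout.
\end{theorem}

For arbitrary generalized polynomials, congruences are the only obstruction to finding return times in every \NB{} set.

\begin{theorem}\label{T:gp}
Let $\bq$ be a family of integer-valued generalized polynomials and let $S$ be Gowers dominated. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\overline d_S(B\cap Z_M(\bq))>0$ for every \NB{} set $B$ and every $M\in\N$.
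\item $\overline d_S(\{n\in B:I_{A,\bq}(n)>0\})>0$ for every \NB{} set $B$, every system and every $A$ with $\mu(A)>0$.
\end{enumerate}
Moreover, if {\rm(i)} holds for $S=\N$, then {\rm(ii)} holds, even with $\underline d_S$, for $S=\P-1$, $\P+1$ and $\cC$.
\end{theorem}

It is observed in \cite{K} that the closest integer cannot always be replaced by the integer part, because of the pair $[an],[-an]$. By \cite[Theorem 1.4]{K} it can be replaced for monomials $ak_{i,j}n^{d_{i,j}}$ with integers $k_{i,j}\ge0$. The following criterion accounts for both facts.

\begin{theorem}\label{T:floor}
Let $q_{i,j}\in\R[t]$ vanish at $0$, let $p_1,\ldots,p_k$ be those $q_{i,j}$ that are not in $\Q[t]$, and put $[\bq]=([q_{i,j}])$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item If $c_1,\ldots,c_k$ are non-negative integers, not all zero, then $c_1p_1+\ldots+c_kp_k\notin\Q[t]$.
\item For every system, every $A$ with $\mu(A)>0$ and every $W\in\N$, the set $\{n\in W\N:I_{A,[\bq]}(n)>0\}$ is non-empty.
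\item All the sets in {\rm(ii)} have positive lower relative density in each of $\P-1$, $\P+1$ and $\cC$.
\end{enumerate}
\end{theorem}

\begin{remarks*}
i) Behind Theorem~\ref{T:main} is a decomposition into a nilsequence and a null sequence. For integer polynomials and nilpotent groups such a decomposition was proved by Andreevski and Hern\'andez \cite{AH}. For one ergodic transformation Le \cite{Le} showed that the error is null along the primes too. For generalized polynomials the exact decomposition fails \cite{KLMR}, and Liu \cite{Liu} obtained an approximate one. We show that it becomes exact after multiplication by a suitable cutoff, and that the error is then null along every Gowers dominated set.

ii) Two natural strengthenings are not proved here. One would like to replace $\cC$ by $(\P-1)\cap(\P+1)$, which would imply the twin prime conjecture. One would also like a criterion for recurrence that does not ask for return times in every \NB{} set, or in every $W\N$. For integer polynomials this is the joint intersectivity conjecture of \cite{BLL}; see \cite{FS} for recent progress.
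\end{remarks*}

\noindent{\bf Notation.} We write $\N=\{1,2,\ldots\}$ and $[1,N]=\{1,\ldots,N\}$. The fractional part of $x$ is $\{x\}$, and $\norm{x}$ is the distance from $x$ to $\Z$. An average over a finite set is denoted by $\E$. The relative densities $\overline d_S(R)$ and $\underline d_S(R)$ are the upper and lower limits of $|R\cap S\cap[1,N]|/|S\cap[1,N]|$. For $x\in\Z^r$ and non-empty $\alpha\subseteq[1,r]$ we put $x_\alpha=\sum_{i\in\alpha}x_i$. All functions and Hilbert spaces are real.

\section{Definitions and tools}\label{S:tools}

For $u\colon[1,N]\to\R$, extended by zero to $\Z$, the \emph{Gowers norms} are given by
$$\norm{u}_{U^k[N]}^{2^k}=\frac1{N^{k+1}}\sum_{n\in\Z,\,h\in\Z^k}\ \prod_{\omega\in\{0,1\}^k}u(n+\omega\cdot h).$$
They satisfy the triangle inequality.

A \emph{nilsystem} $(Y,a)$ is a translation $a$ of a compact nilmanifold $Y$. A set $\{n\in\Z:a^ny\in U\}$, with $y\in Y$ and $U\subseteq Y$ open, will be called \emph{nil-open}. A \emph{\NB{} set} is a superset of a nil-open set containing $0$. Both classes contain every $W\Z$ and are closed under finite intersections and under $B\mapsto\{n:tn\in B\}$.

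We use the following standard facts \cite{HK}. An orbit closure in a nilsystem is a minimal and uniquely ergodic nilsystem, so non-empty nil-open sets have bounded gaps. In a minimal nilsystem the connected component of $y$ is open, and it is the closure of $\{a^{Wn}y:n\in\N\}$ whenever $W$ is a multiple of the number of components.

\begin{theorem}\label{T:nb}
\begin{enumerate}[\rm(a)]
\item {\rm\cite[Theorem B]{HSY}} For $q\in\GP_0$ and $\varepsilon>0$, the set $\{n:\norm{q(n)}<\varepsilon\}$ is \NB.
\item {\rm\cite[Theorem A]{HSY}} Every \NB{} set contains $\{n:F\cap(F-n)\cap\ldots\cap(F-kn)\ne\emptyset\}$ for some $k\in\N$ and some $F\subseteq\Z$ with bounded gaps.
\item {\rm\cite{BL3}} For every \NB{} set $B$ there is an $r$ such that each $x\in\N^r$ has a subset sum $x_\alpha$ in $B$.
\item {\rm\cite[Theorem A]{BL2}} If $Z\subseteq\Z$ and $\one_Z\in\GP$, then $Z=\{n:a^ny\in U\}$ for a minimal nilsystem $(Y,a)$, a point $y$, and a set $U$ whose boundary has Haar measure zero.
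\end{enumerate}
\end{theorem}

In \cite{HSY} half-integers are rounded down. This gives the same class $\GP_0$, as the class is closed under $q\mapsto-q$.

A \emph{basic nilsequence} is a sequence $\Phi(a^ny)$ with $\Phi$ continuous on a nilsystem, and a \emph{nilsequence} is a uniform limit of basic ones. For bounded $e\colon\Z\to\R$ put
$$\norm{e}_*=\lim_{H\to\infty}\,\sup_{n\in\N}\,\E_{h\in[1,H]}|e(n+h)|,$$
and call $e$ \emph{null} if $\norm e_*=0$. Let $\cN$ be the set of sums $\psi+e$ with $\psi$ a nilsequence and $e$ null. It is a shift-invariant algebra. A non-empty set $\{|\psi|>t\}$ has bounded gaps, so $\sup_\Z|\psi|\le\sup_\N|\psi+e|$. Consequently a bounded sequence that is a uniform limit on $\N$ of members of $\cN$ belongs to $\cN$.

We need two results from ergodic theory.

\begin{theorem}[Leibman \cite{Lei}]\label{T:leibman}
If $\bq$ consists of integer-valued polynomials vanishing at $0$, then for every system and every $A$ with $\mu(A)>0$ there is an $n\in\N$ with $I_{A,\bq}(n)>0$.
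\end{theorem}

\begin{theorem}[{Liu \cite[Theorems 1.2 and 1.3]{Liu}}]\label{T:liu}
In a system, let each of $\gamma_1(n),\ldots,\gamma_k(n)$ be a finite product of terms $T_i^{p(n)}$ with $p\in\GP$ integer-valued. Let $\xi(n)\in L^2(\mu)$ be the indicator function of $\gamma_1(n)A\cap\ldots\cap\gamma_k(n)A$.
\begin{enumerate}[\rm(a)]
\item For every basic nilsequence $\phi$, the averages $\E_{h\in[1,H]}\phi(n+h)\xi(n+h)$ converge in $L^2(\mu)$, uniformly in $n\in\N$, to a limit independent of $n$.
\item For $f\in L^\infty(\mu)$ and $\varepsilon>0$ there is a basic nilsequence $\phi$ with $\norm{\langle\xi(\cdot),f\rangle-\phi}_*<\varepsilon$.
\end{enumerate}
\end{theorem}

A function $f$ has \emph{degree at most $d$ on $B\subseteq\Z$} if
$$\sum_{\omega\in\{0,1\}^{d+1}}(-1)^{|\omega|}f(n+\omega\cdot h)=0$$
whenever all the points $n+\omega\cdot h$ lie in $B$. For $d<0$ we take this to mean $f=0$ on $B$. An equivalent condition is that on every cube $\{n+\omega\cdot h\}$ inside $B$, of any dimension, $f$ is a polynomial of degree at most $d$ in $\omega$. Hence degrees add under products. Also, $f(\cdot+h)-f$ has degree at most $d-1$ on $B\cap(B-h)$. The next lemma is a variant of an observation of Tointon \cite{To}.

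\begin{lemma}\label{L:local}
Given finitely many members of $\GP_0$, there are $D\in\N$ and a \NB{} set on which all of them have degree at most $D$.
\end{lemma}

\begin{proof}
We use induction on the construction of the functions, and only rounding needs an argument. Let $q$ have degree at most $D$ on $B$. By Theorem~\ref{T:nb}(a) we may shrink $B$ so that $\norm{q(n)}<2^{-D-1}$ on $B$. The alternating sum of $[[q]]$ over a $(D+1)$-dimensional cube in $B$ equals that of $[[q]]-q$. It is therefore an integer of absolute value less than $1$.
\end{proof}

\begin{lemma}\label{L:alt}
For every $p\in\GP$ there is a finite set of pairs $(q,b)\in\GP_0\times\R$ such that each $n\in\Z$ satisfies $p(n)=q(n)+b$ for one of them. If $p$ is integer-valued, all $q$ can be taken integer-valued and all $b$ in $\Z$.
\end{lemma}

\begin{proof}
For a polynomial take $(p-p(0),p(0))$. Sums and products give the pairs $(q+q',b+b')$ and $(qq'+bq'+b'q,bb')$. Finally, $[q(n)+b]=[[q(n)]]+b'$ for an integer $b'$ with $|b'-b|\le2$. Applying this last step to $p=[p]$ gives the second assertion.
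\end{proof}

\section{Main estimates}

The following classes record how many Cauchy--Schwarz steps reduce a sequence to a constant. They give a form of the anti-uniformity of \cite{F} that has no error term, so it can be used with unbounded weights.

\begin{definition*}
Let $\cA_0$ be the set of constant functions $\Z\to[-1,1]$. A function $f\colon\Z\to\R$ belongs to $\cA_{r+1}$ if $f(n)=\langle v(n),\zeta\rangle$ for vectors $v(n),\zeta$ in the unit ball of a Hilbert space, and $n\mapsto\langle v(n),v(n+h)\rangle$ belongs to $\cA_r$ for every $h\in\Z$.
\end{definition*}

\begin{lemma}\label{L:A}
We have $\cA_r\subseteq\cA_{r+1}$, and $\cA_r$ is closed under shifts and products. For $f\in\cA_r$ and any $u\colon[1,N]\to\R$,
$$|\E_{n\in[1,N]}u(n)f(n)|\le2\norm{u}_{U^{r+1}[N]}.$$
\end{lemma}

\begin{proof}
The first assertions follow by induction on $r$, using tensor products of the vectors for a product of functions. The inequality is clear for $r=0$. For $r\ge1$, induction and H\"older's inequality give
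$$|\E_n u(n)f(n)|^2\le\norm{\E_nu(n)v(n)}^2\le\frac2N\sum_{|h|<N}\norm{u\cdot u(\cdot+h)}_{U^r[N]}\le4\norm{u}_{U^{r+1}[N]}^2.\qedhere$$
\end{proof}

\begin{proposition}\label{P:null}
Let $f\in\cA_r$, and suppose that $f=\psi+e$ with $\psi$ a nilsequence and $e$ null. Then $\E_{n\in S\cap[1,N]}\,e(n)^2\to0$ for every Gowers dominated set $S$.
\end{proposition}

\begin{proof}
Fix $N$ and $\eta>0$. The integers $t$ with $|\psi(n+t)-\psi(n)|<\eta$ for all $n\in[1,N]$ form a \NB{} set. The $t\in\N$ with $|e(n+t)|\ge\eta$ for some $n\in[1,N]$ have density zero. Letting $\eta\to0$, we find integers $t_j$ such that
$$e(n)=\lim_{j\to\infty}\big(f(n)-f(n+t_j)\big)\qquad\text{for all }n\in[1,N].$$
Each $(f-f(\cdot+t_j))^2$ is a signed sum of four members of $\cA_r$. So Lemma~\ref{L:A} gives $|\E_{n\in[1,N]}u(n)e(n)^2|\le8\norm u_{U^{r+1}[N]}$ for every $u$. Now apply the definition of a Gowers dominated set with $k=r+1$. For large $N$,
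$$\E_{n\in S\cap[1,N]}\,e(n)^2\le K\,\E_{n\in[1,N]}\,e(n)^2+8\varepsilon.$$
Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

Next we run the PET induction of \cite{Be}, in its nilpotent form \cite{Lei,ZK}, for exponents that are polynomial only on a subset of $\Z$. For $B_0\subseteq\Z$ let $B_r$ be the set of $(n,h)\in\Z\times\Z^r$ with $n+\omega\cdot h\in B_0$ for all $\omega\in\{0,1\}^r$.

\begin{lemma}\label{L:pet}
Fix a system, a set $A$, and a family $\bq$ of integer-valued generalized polynomials of degree at most $D$ on $B_0$. There are $R\ge0$, functions $I_r\colon\Z^{1+r}\to[0,1]$ for $r\le R$, and functions $\xi_r\colon\Z^{1+r}\to L^2(\mu)$ for $r<R$, such that $I_0=I_{A,\bq}$ on $B_0$, $I_R$ is constant, and for $r<R$
\begin{align*}
I_r(n,h)&=\langle\xi_r(n,h),\one_A\rangle&&\text{on }B_r,\\
I_{r+1}(n,h,h')&=\langle\xi_r(n,h),\xi_r(n+h',h)\rangle&&\text{on }B_{r+1}.
\end{align*}
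For each fixed $h$, the sequence $\xi_r(\cdot,h)$ is of the kind considered in Theorem~\ref{T:liu}.
\end{lemma}

\begin{proof}
Regard the $T_i$ as generators of a free nilpotent group acting on $X$. That group is torsion-free, so we may identify it with a group of upper unitriangular $k\times k$ integer matrices.

For $i\ge0$ let $\mathfrak n_i^r$ consist of the maps from $B_r$ to strictly upper triangular integer matrices whose $(a,b)$ entry, for each fixed $h$, has degree at most $(b-a)D-i$ on $\{n:(n,h)\in B_r\}$. These sets decrease with $i$, vanish for $i\ge kD$, and satisfy $\mathfrak n_i^r\mathfrak n_j^r\subseteq\mathfrak n_{i+j}^r$. Hence $\cP_i^r=1+\mathfrak n_i^r$ is a normal subgroup of the group $\cP_0^r$, and $g\equiv g'\pmod{\cP_i^r}$ if and only if $g-g'\in\mathfrak n_i^r$. The expansion $T^q=\sum_d\binom qd(T-1)^d$ shows that $g_1,\ldots,g_m\in\cP_0^0$. The \emph{level} of $g\ne1$ is the largest $i$ with $g\in\cP_i^r$.

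For $g\in\cP_0^r$ put $g^{(0)}(n,h,h')=g(n,h)$ and $g^{(1)}(n,h,h')=g(n+h',h)$. The map $g\mapsto g^{(0)}$ is an injective homomorphism into $\cP_0^{r+1}$ that preserves levels, as one sees by taking $h'=0$. Since differencing lowers degrees,
\begin{equation}\label{E:shift}
g^{(1)}\equiv g^{(0)}\pmod{\cP_{i+1}^{r+1}}\qquad\text{for }g\in\cP_i^r.
\end{equation}

We define finite sets $\Sigma_r\subseteq\cP_0^r$ containing $1$, starting from $\Sigma_0=\{1,g_1^{-1},\ldots,g_m^{-1}\}$. If $\Sigma_r\ne\{1\}$, choose $g_*\in\Sigma_r\setminus\{1\}$ of largest level $i_*$, and let
$$\Sigma_{r+1}=\big\{(g_*^{(0)})^{-1}g^{(\epsilon)}:\ g\in\Sigma_r\setminus\{1\},\ \epsilon\in\{0,1\}\big\}.$$
Let $w_i$ be the number of classes modulo $\cP_{i+1}^r$ among the elements of $\Sigma_r$ of level $i$. By \eqref{E:shift}, an element $g$ of level $i<i_*$ produces elements congruent to $g^{(0)}$ modulo $\cP_{i+1}^{r+1}$. An element $g$ of level $i_*$ produces elements congruent to $(g_*^{-1}g)^{(0)}$ modulo $\cP_{i_*+1}^{r+1}$. So in passing to $\Sigma_{r+1}$ the numbers $w_i$ with $i<i_*$ are unchanged and $w_{i_*}$ drops by one. The vector $(w_0,\ldots,w_{kD})$ decreases lexicographically, and hence $\Sigma_R=\{1\}$ for some $R$.

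Every element of $\Sigma_r$ is given on $B_r$ by a word in the terms $T_i^{\pm q_{i,j}(n+\omega\cdot h)}$. Use one such word to extend it to $\Z^{1+r}$, taking the empty word for $1$. Let $I_r(n,h)$ be the measure of $\bigcap_{g\in\Sigma_r}g(n,h)A$, and let $\xi_r(n,h)$ be the indicator function of $\bigcap_{g\in\Sigma_r\setminus\{1\}}g(n,h)A$. The first identity is immediate. The second holds because $g_*(n,h)$ preserves $\mu$.
\end{proof}

The projection argument in the next proof is that of Andreevski and Hern\'andez \cite{AH}, which builds on Walsh \cite{Wa}. We carry the cutoff $\chi$ through it.

\begin{proposition}\label{P:dec}
In the setting of Lemma~\ref{L:pet}, let $\chi\in\cA_s\cap\cN$ vanish outside $B_0$. Then $\chi\cdot I_{A,\bq}\in\cA_{s+R}\cap\cN$.
\end{proposition}

\begin{proof}
For $h\in\Z^r$ put
$$\chi_h(n)=\prod_{\omega\in\{0,1\}^r}\chi(n+\omega\cdot h),\qquad f_h(n)=\chi_h(n)I_r(n,h).$$
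Then $\chi_h\in\cA_s\cap\cN$, and $\chi_h(n)=0$ unless $(n,h)\in B_r$. We show by downward induction on $r$ that $f_h\in\cA_{s+R-r}\cap\cN$ for all $h\in\Z^r$. The case $r=0$ is the proposition, and the case $r=R$ is clear.

Let $r<R$ and $v(n)=\chi_h(n)\xi_r(n,h)$. By Lemma~\ref{L:pet}, for all $n,h'\in\Z$,
$$f_h(n)=\langle v(n),\one_A\rangle,\qquad\langle v(n),v(n+h')\rangle=f_{(h,h')}(n).$$
Hence $f_h\in\cA_{s+R-r}$.

Let $\phi$ be a basic nilsequence. Since $\phi\chi_h\in\cN$ can be approximated in $\norm\cdot_*$ by basic nilsequences, Theorem~\ref{T:liu}(a) shows that
$$b_\phi=\lim_{H\to\infty}\E_{h'\in[1,H]}\,\phi(n+h')v(n+h')$$
exists uniformly in $n\in\N$ and does not depend on $n$. Therefore
$$\langle v(n),b_\phi\rangle=\lim_{H\to\infty}\E_{h'\in[1,H]}\,\phi(n+h')f_{(h,h')}(n)$$
uniformly on $\N$, and this sequence lies in $\cN$ by induction.

Write $\one_A=\zeta+\zeta'$, where $\zeta$ lies in the closed linear span of the $b_\phi$ and $\zeta'$ is orthogonal to it. Then $\langle v(\cdot),\zeta\rangle\in\cN$, as $\cN$ is uniformly closed. It remains to prove that $e(n)=\langle v(n),\zeta'\rangle$ is null. Let $\varepsilon>0$. Approximate $\zeta'$ in $L^2(\mu)$ by a bounded function and use Theorem~\ref{T:liu}(b) together with $\chi_h\in\cN$. This gives a basic nilsequence $\phi$ with $\norm{e-\phi}_*<\varepsilon$. The averages of $e\phi$ over long intervals tend uniformly to $\langle b_\phi,\zeta'\rangle=0$. Since $|e|\le1$, we have $e^2\le e\phi+|e-\phi|$, and so $\norm{e^2}_*\le\varepsilon$.
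\end{proof}

The last ingredient is a lower bound. It combines a compactness argument as in \cite{BHMP} with the dilation argument used in \cite{BH,K}.

\begin{lemma}\label{L:lower}
Let $\bq$ consist of integer-valued members of $\GP_0$. For every system and every $A$ with $\mu(A)>0$ there is a $\delta>0$ such that $\{n\in B:I_{A,\bq}(n)\ge\delta\}$ has positive upper density in $\N$ for every \NB{} set $B$.
\end{lemma}

\begin{proof}
Take $D$ and a \NB{} set $B_0$ from Lemma~\ref{L:local}. Let $G$ be the free nilpotent group, of the same class as $\langle T_1,\ldots,T_\ell\rangle$, on generators $x_{i,j,d}$ with $i\le\ell$, $j\le m$, $1\le d\le D$. Put
$$\gamma_j(t)=\prod_{i=1}^\ell\prod_{d=1}^Dx_{i,j,d}^{\binom td}.$$
Let $G$ act on $\{0,1\}^G$ by $(\gamma\omega)(\gamma')=\omega(\gamma'\gamma)$, and let $A_0=\{\omega:\omega(1)=1\}$. The invariant probability measures $\lambda$ with $\lambda(A_0)\ge\mu(A)$ form a weak-$*$ compact set. On it the functions
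$$J_t(\lambda)=\lambda\big(A_0\cap\gamma_1(t)^{-1}A_0\cap\ldots\cap\gamma_m(t)^{-1}A_0\big),\qquad t\in\N,$$
are continuous, and by Theorem~\ref{T:leibman} they have no common zero. So there are $K\ge D$ and $\delta>0$ with $\max_{t\le K}J_t\ge\delta$ on this set.

The integers $u$ with $0,u,\ldots,Ku\in B\cap B_0$ form a \NB{} set. For such a $u$, the sequence $(q_{i,j}(tu))_{0\le t\le K}$ is integer-valued, vanishes at $t=0$, and has vanishing differences of order $D+1$. So it equals $\sum_{d=1}^Da_{i,j,d}\binom td$ with integers $a_{i,j,d}$. Let $x_{i,j,d}$ act on $X$ as $T_i^{a_{i,j,d}}$, so that $\gamma_j(t)$ acts as $g_j(tu)$. If $\lambda$ is the image of $\mu$ under $x\mapsto(\one_A(\gamma x))_{\gamma\in G}$, then $J_t(\lambda)=I_{A,\bq}(tu)$ for $t\le K$. Hence $I_{A,\bq}(tu)\ge\delta$ for some $t\in[1,K]$. One value of $t$ occurs for a set of $u\in\N$ of positive upper density, and the lemma follows.
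\end{proof}

\begin{remark*}
The number $\delta$ depends only on $\mu(A)$, $\ell$, $m$, $D$ and the nilpotency class. In particular it does not depend on the real coefficients in $\bq$.
\end{remark*}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose first that all $q_{i,j}$ lie in $\GP_0$, and write $I=I_{A,\bq}$. Take $B_0$ from Lemma~\ref{L:local} and $\delta$ from Lemma~\ref{L:lower}. By Theorem~\ref{T:nb}(b) and the correspondence principle, there are an invertible measure preserving transformation $T$ of a probability space $(X',\mu')$, a set $A'$ of positive measure and $k\in\N$ such that
\begin{equation}\label{E:chi}
\chi(n)=\mu'(A'\cap T^{-n}A'\cap\ldots\cap T^{-kn}A')
\end{equation}
vanishes outside $B_0$.

The exponents in \eqref{E:chi} have degree $1$ on all of $\Z$. So Proposition~\ref{P:dec}, with the constant cutoff $1$, shows that $\chi\in\cA_s\cap\cN$ for some $s$. A second application, now with cutoff $\chi$, shows that $\chi I\in\cA_r\cap\cN$ for some $r\ge s$. Write
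$$\chi=\psi_1+e_1,\qquad\chi I=\psi_2+e_2,$$
with $\psi_1,\psi_2$ nilsequences and $e_1,e_2$ null.

Suppose that $\psi+e\in\cN$ is at least $\beta$ on a subset of positive upper density of every \NB{} set. Then $\psi(0)\ge\beta$, because $\{n:|\psi(n)-\psi(0)|<\varepsilon\}$ is \NB{} and $\{n\in\N:|e(n)|\ge\varepsilon\}$ has density zero. Applying this to $\chi$ and to $\chi\cdot(I-\delta)$, and using Lemma~\ref{L:lower} each time, we obtain
$$\beta:=\psi_1(0)>0,\qquad\psi_2(0)\ge\delta\beta.$$
It follows that
$$B=\{n:\ \psi_2(n)-\tfrac\delta2\psi_1(n)>\tfrac{\delta\beta}4\}$$
is a \NB{} set. If $n\in B$ and $I(n)<\delta/2$, then $\chi(n)(I(n)-\delta/2)\le0$, and therefore $|e_2(n)-\frac\delta2e_1(n)|>\delta\beta/4$. By Proposition~\ref{P:null}, such $n$ have relative density zero in every Gowers dominated set. This proves the theorem in this case, with $M=1$ and $c=\delta/2$.

For general $\bq$, apply Lemma~\ref{L:alt} to each $q_{i,j}$. Let $M$ exceed $|b|$ for all the pairs $(q,b)$ that arise. By Theorem~\ref{T:nb}(a) for the functions $q/M$, there is a \NB{} set $B'$ on which $M$ divides $q(n)$ for all these pairs. If $n\in B'\cap Z_M(\bq)$ and $q_{i,j}(n)=q(n)+b$, then $M$ divides $b$, so $b=0$. Thus there are finitely many families $\bq'$ of integer-valued members of $\GP_0$ such that each $n\in B'\cap Z_M(\bq)$ satisfies $\bq(n)=\bq'(n)$ for one of them. Apply the first case to each $\bq'$. Take for $c$ the least of the resulting constants, and for $B$ the intersection of $B'$ with the resulting \NB{} sets.
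\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sets}]
Theorem~\ref{T:main} shows that (i) implies (iii), and (ii) is a special case of (iii). As in \eqref{E:chi}, every \NB{} set contains a set of the form in (ii), so (ii) implies (i). The same reasoning applies to $\underline d_S$.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{T:gp}]
Theorem~\ref{T:main} shows that (i) implies (ii). Conversely, let $T_i$ be the translation of $(\Z/M\Z)^\ell$ by the $i$-th unit vector, and let $A=\{0\}$. Then $I_{A,\bq}(n)>0$ exactly when $n\in Z_M(\bq)$.
\end{proof}

\section{An application to primes and Chen primes}\label{S:primes}

In this section $S$ is one of $\P-1$, $\P+1$ and $\cC$, and correspondingly $F(n)$ is $n+1$, $n-1$ or $n^2-1$. We put $\kappa=\deg F$. We show that $S$ is Gowers dominated and that it is dense in suitable nil-open sets. Theorems~\ref{T:comb} and~\ref{T:floor} and the last part of Theorem~\ref{T:gp} will follow.

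The number-theoretic input is a lower bound for linear patterns of finite complexity. For $\P\pm1$ it is a special case of the theorem of Green, Tao and Ziegler \cite{GT,GT2,GTZ}. For $\cC$ it is a special case of the theorem of Bienvenu, Shao and Ter\"av\"ainen on almost twin primes \cite{BST}. It holds for all sufficiently small $\rho>0$, and we fix one such $\rho$.

\begin{theorem}\label{T:linear}
Let $r\in\N$ and $n_0\ge0$. Suppose that for every prime $p$ there is an $x\in\Z^r$ such that $p\nmid F(n_0+x_\alpha)$ for all non-empty $\alpha\subseteq[1,r]$. Then, for large $N$, the number of $x\in[1,N]^r$ with $n_0+x_\alpha\in S$ for all $\alpha$ is $\gg_{r,n_0}N^r(\log N)^{-\kappa(2^r-1)}$.
\end{theorem}

Upper bounds come from the sieve. Let $\varrho(p)$ be the number of roots of $F$ modulo $p$. Put $\theta_z(n)=\prod_{p\le z}(1-\varrho(p)/p)^{-1}$ if $F(n)$ has no prime factor $p\le z$, and $\theta_z(n)=0$ otherwise. By Mertens' theorem the non-zero value is $\asymp(\log z)^\kappa$. We compare two values of $z$ in the way that Tao and Ter\"av\"ainen \cite{TT} do for the primes.

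\begin{lemma}\label{L:sieve}
Let $L_1,\ldots,L_t\colon\Z^d\to\Z$ be affine forms whose linear parts are non-zero and pairwise non-proportional. There is a constant $\mathfrak S\ge0$ with the following property. Let $s$ be sufficiently large, $w\ge2$, $z_1,\ldots,z_t\in\{w,N^{1/s}\}$, and let $\mathcal K\subseteq[-N,N]^d$ be convex. Then, as $N\to\infty$,
$$\frac1{N^d}\sum_{x\in\mathcal K\cap\Z^d}\prod_{i=1}^t\theta_{z_i}(L_i(x))=\mathfrak S\,\frac{\operatorname{vol}\mathcal K}{N^d}+O\big(w^{-1}+e^{-s/2}\big)+o(1).$$
Both $\mathfrak S$ and the constant in $O(\cdot)$ depend only on the forms.
\end{lemma}

\begin{proof}
Let $\beta_p$ be the proportion of $x\in(\Z/p\Z)^d$ with $p\nmid\prod_iF(L_i(x))$, divided by $(1-\varrho(p)/p)^t$. Modulo a large prime any two of the linear parts are independent. So $\beta_p=1+O(p^{-2})$, and we put $\mathfrak S=\prod_p\beta_p$.

Let $J_p=\{i:z_i\ge p\}$. Call $x$ \emph{bad at $p$} if $p$ divides $\prod_{i\in J_p}F(L_i(x))$, and let $g(p)$ be the proportion of bad residue classes. Then $g(p)=|J_p|\varrho(p)/p+O(p^{-2})$. If $g(p)=1$ for some $p$, both the sum and $\mathfrak S$ vanish. Otherwise $g(p)\le1-p^{-d}$ for all $p$, and $g$ is the density of a sieve of dimension at most $2t$, with constants depending only on the forms.

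Extend $g$ multiplicatively. For squarefree $q\le N^{1/2}$, a residue class modulo $q$ has $q^{-d}\operatorname{vol}\mathcal K+O((N/q)^{d-1})$ points in $\mathcal K$. So the number of points of $\mathcal K$ that are bad at every $p\mid q$ is $g(q)\operatorname{vol}\mathcal K+O(qg(q)N^{d-1})$, where $qg(q)\le N^{o(1)}$. The fundamental lemma of sieve theory \cite[Lemma 6.8]{FI}, with level $N^{1/2}$, shows that the number of points that are bad at no prime is
$$\big(1+O(e^{-s/2})\big)\operatorname{vol}\mathcal K\prod_p(1-g(p))+O(N^{d-1/3}).$$
We multiply by the normalizing factors of the $\theta_{z_i}$, whose product is $O((\log N)^{2t})$. The factor at $p$ becomes $\beta_p$ if $p\le w$, and $1+O(p^{-2})$ otherwise. The lemma follows.
\end{proof}

If $s$ and then $N$ are large, $F(n)$ has no prime factor $p\le N^{1/s}$ for $n\in S\cap(\sqrt N,N]$. Hence, with an absolute constant $C$,
\begin{equation}\label{E:maj}
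(\log N)^\kappa\,\one_S(n)\le Cs^2\,\theta_{N^{1/s}}(n)\qquad\text{for }\sqrt N<n\le N.
\end{equation}
Together with Lemma~\ref{L:sieve} for one form and Theorem~\ref{T:linear} for $r=1$, $n_0=0$, this gives
\begin{equation}\label{E:size}
|S\cap[1,N]|\asymp N(\log N)^{-\kappa}.
\end{equation}

\begin{proposition}\label{P:dom}
The set $S$ is Gowers dominated.
\end{proposition}

\begin{proof}
Let $z=N^{1/s}$. Expand the $2^k$-th power of the Gowers norm of $\theta_z-\theta_w$, and apply Lemma~\ref{L:sieve} to each term, with the forms $n+\omega\cdot h$. The main terms cancel, so
$$\limsup_{N\to\infty}\norm{\theta_z-\theta_w}_{U^k[N]}^{2^k}\ll_kw^{-1}+e^{-s/2}.$$
By \eqref{E:maj} and \eqref{E:size} there is an absolute constant $C'$ such that, on $[1,N]$,
$$\frac{N}{|S\cap[1,N]|}\one_S\le C's^2\theta_w+C's^2(\theta_z-\theta_w)+C'(\log N)^2\,\one_{[1,\sqrt N]}.$$
The first term is bounded independently of $N$. The $U^k[N]$ norm of the third tends to $0$. That of the second is eventually below $\varepsilon/2$, provided that we choose first $s$ and then $w$ large.
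\end{proof}

To locate elements of $S$ in a nil-open set we use finite sets of subset sums, as in \cite{BLZ}. A translation lets us treat sets that do not contain $0$.

\begin{proposition}\label{P:open}
If a nil-open set $\Omega$ meets $W\Z$ for every $W\in\N$, then $\underline d_S(\Omega)>0$.
\end{proposition}

\begin{proof}
Write $\Omega=\{n:a^ny\in U\}$ with $(Y,a)$ minimal, and fix a metric on $Y$. By hypothesis $U$ meets the connected component $Y_0$ of $y$. Choose a non-empty open $V\subseteq Y_0$ and $\varepsilon>0$ such that $U$ contains all points at distance at most $\varepsilon$ from $V$.

Let $Y^{(r)}$ be the set of $y'\in Y$ such that for every $x\in\N^r$ some $a^{x_\alpha}y'$ is at distance at most $\varepsilon$ from $y'$. These sets are closed, and they cover $Y$ by Theorem~\ref{T:nb}(c). By Baire's theorem some $V\cap Y^{(r)}$ has non-empty interior. So there is a positive multiple $n_0$ of $(r+2)!$ with $a^{n_0}y\in V\cap Y^{(r)}$. Then
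\begin{equation}\label{E:ip}
\text{for every $x\in\N^r$ there is an $\alpha$ with }n_0+x_\alpha\in\Omega.
\end{equation}

The hypothesis of Theorem~\ref{T:linear} holds for $r$ and $n_0$. Indeed, if $p\nmid F(n_0)$, take $x=0$. Otherwise $n_0\equiv\sigma\pmod p$ with $\sigma=\pm1$, which forces $p>r+2$. Take $x=(\sigma,\ldots,\sigma)$; then $n_0+x_\alpha\equiv\sigma(1+|\alpha|)\not\equiv\pm1\pmod p$.

Put $t=2^r-1$ and $L=(\log N)^\kappa$. Let $\mathcal Y$ be the set of $x\in[1,N/2r]^r$ with $n_0+x_\alpha\in S\cap(\sqrt N,N]$ for all $\alpha$. Only $O(N^{r-1/2})$ points have a coordinate at most $\sqrt N$, so $|\mathcal Y|\gg N^rL^{-t}$. By \eqref{E:ip} there is an $\alpha$ such that $n_0+x_\alpha\in\Omega$ for at least $|\mathcal Y|/t$ of the $x\in\mathcal Y$.

On the lattice $\{(x,x'):x_\alpha=x'_\alpha\}\cong\Z^{2r-1}$, consider the forms $x_\beta$ for all $\beta$ and $x'_\beta$ for $\beta\ne\alpha$. These $2t-1$ forms are non-zero and pairwise non-proportional. By \eqref{E:maj} and Lemma~\ref{L:sieve}, the number of pairs in $\mathcal Y^2$ with $x_\alpha=x'_\alpha$ is therefore $O(N^{2r-1}L^{-(2t-1)})$. The Cauchy--Schwarz inequality gives
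$$|\Omega\cap S\cap[1,N]|\gg\frac{(N^rL^{-t})^2}{N^{2r-1}L^{-(2t-1)}}=\frac NL,$$
and \eqref{E:size} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:comb}]
The coordinates of the $[[\vec q_j]]$ are integer-valued members of $\GP_0$. Apply Theorem~\ref{T:main} to them and to the system given by the correspondence principle. The resulting set $B$ contains a nil-open set containing $0$, so $\underline d_S(B)>0$ by Proposition~\ref{P:open}. By Proposition~\ref{P:dom}, the exceptional $n\in B$ have relative density zero in $S$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{T:gp}]
Take $M$ from Theorem~\ref{T:main}. The indicator function of $Z_M(\bq)$ is
$$\prod_{i,j}\big([q_{i,j}/M]-[(q_{i,j}-1)/M]\big)\in\GP.$$
Represent $Z_M(\bq)$ as in Theorem~\ref{T:nb}(d), and let $\Omega\subseteq Z_M(\bq)$ be the set of visits to the interior of $U$. By unique ergodicity, $Z_M(\bq)\setminus\Omega$ has density zero. So (i) for $\N$ implies that the nil-open set $\Omega$ meets every \NB{} set.

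If $B$ is a nil-open set containing $0$, then $\Omega\cap B$ is nil-open and meets every $W\Z$. By Proposition~\ref{P:open}, $\underline d_S(B\cap Z_M(\bq))>0$. Now use Theorem~\ref{T:main} and Proposition~\ref{P:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:floor}]
Trivially (iii) implies (ii).

Assume (i). Replacing $W$ by a multiple, we may suppose that those $q_{i,j}$ which lie in $\Q[t]$ are integer-valued on $W\Z$. Put
$$\Omega=\{n\in W\Z:\ 0<\{p_i(n)\}<1/2\ \text{ for }1\le i\le k\}.$$
This set is nil-open, since polynomials modulo $1$ are coordinates of orbits of unipotent affine maps of tori. On $\Omega$ we have $[q_{i,j}]=[[q_{i,j}]]$ for all $i,j$. We will show that $\Omega$ meets every \NB{} set. Then (iii) follows as in the preceding proof, with Theorem~\ref{T:main} applied to the $[[q_{i,j}]]$.

We claim that for any real polynomials $p_{k+1},\ldots,p_{k'}$ vanishing at $0$ and any $\eta>0$, there is a positive $n\in\Omega$ with $\norm{p_i(n)}<\eta$ for $k<i\le k'$. Let $\Lambda$ be the group of $c\in\Z^{k'}$ with $\sum c_ip_i\in\Q[t]$, and let $V=\Lambda^\perp\subseteq\R^{k'}$. By Weyl's theorem, for a sufficiently divisible multiple $W'$ of $W$, the sequence $(p_i(W'n))_{i\le k'}$, $n\in\N$, is dense in the image of $V$ in $\R^{k'}/\Z^{k'}$.

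Suppose that no vector of $V$ has its first $k$ coordinates positive. By Gordan's theorem of the alternative, $V^\perp$ then contains a non-zero, non-negative vector supported on those coordinates. As $V^\perp$ is a rational subspace, there is such a vector in $V^\perp\cap\Z^{k'}=\Lambda$. This contradicts (i). So $V$ contains a vector whose first $k$ coordinates are positive, and approximating a small positive multiple of it proves the claim.

Suppose now that all subset sums $x_\alpha$ of $x_1,\ldots,x_{r-1}\in\N$ lie in $\Omega$. Apply the claim to the polynomials $p_i(x_\alpha+t)-p_i(x_\alpha)$, $i\le k$, with $\eta$ small. This gives $x_r\in\N$ such that all subset sums of $x_1,\ldots,x_r$ lie in $\Omega$. By induction such $x_1,\ldots,x_r$ exist for every $r$. By Theorem~\ref{T:nb}(c), $\Omega$ meets every \NB{} set, and (iii) is proved.

Finally, suppose that (i) fails, so that $P=\sum c_ip_i\in\Q[t]$ with integers $c_i\ge0$ and, say, $c_1>0$. Put $M=\sum c_i$. By Lagrange interpolation, $p_1(n)$ is an integer for only finitely many integers $n$. Since $P(0)=0$, we can therefore choose $W$ such that $P(n)\in M\Z$ and $p_1(n)\notin\Z$ for all $n\in W\N$. For these $n$,
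$$0<P(n)-\sum_{i=1}^kc_i[p_i(n)]=\sum_{i=1}^kc_i\{p_i(n)\}<M,$$
so $M$ cannot divide all the $[p_i(n)]$. Thus (ii) fails for the coordinate translations of $(\Z/M\Z)^\ell$ and $A=\{0\}$.
\end{proof}

\end{document}
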